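\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
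\theoremstyle{definition}
\newtheorem*{HA}{Assumption (HA)}
\newtheorem*{HK}{Assumption (HK)}
\newtheorem*{HH}{Assumption (HH)}
\newtheorem*{HKer}{Assumption (HKer)}
\numberwithin{equation}{section}

\title{A Short Construction of Exponential Dichotomies\\
for Infinite Range MFDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Schouten-Straatman and
Hupkes on exponential dichotomies for functional differential equations of mixed
type (MFDEs) with infinite range interactions. Cutting off a solution at time
$\tau$ produces a source term that depends only on the state at $\tau$ and is
exponentially localized there. A weighted estimate turns this localization into
uniform exponential decay. The Fredholm alternative for the same source term
splits the state and identifies the obstruction as the Hale inner product. The
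continuity of the splittings and the dichotomy on the half line follow from the
same construction. Finite and infinite ranges are treated together.
\end{abstract}

\section{Introduction}\label{sec:int}

Waves in discrete media, and in continuous media with nonlocal coupling, obey
equations that look both forwards and backwards. For instance, linearizing a
Nagumo lattice equation with long range diffusion around a front $\overline u$
with speed $c\neq0$ gives
\begin{equation}\label{eq:nagumo}
 c\dot x(t)=\sum_{k\ge1}\gamma_k\big[x(t+k)+x(t-k)-2x(t)\big]
 +g'\big(\overline u(t)\big)x(t).
\end{equation}
The initial value problem for such an MFDE is in general ill-posed \cite{Ru}. An
exponential dichotomy replaces it by two problems: one part of the state can be
continued to a decaying solution on the right, and the other part to a decaying
solution on the left.

\paragraph{Finite range MFDEs}
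For ODEs, the link between dichotomies and Fredholm properties is due to Palmer
\cite{Pa}. For MFDEs with bounded shifts, the Fredholm theory was developed by
Mallet-Paret \cite{MP}. Dichotomies were then constructed by Mallet-Paret and
Verduyn Lunel \cite{MPVL} and by H\"arterich, Sandstede and Scheel \cite{HSS}.
Hupkes and Verduyn Lunel \cite{HVL} adapted \cite{MPVL} to half lines.

\paragraph{Infinite range MFDEs}
Faye and Scheel \cite{FS} extended the Fredholm theory to exponentially localized
interactions of infinite range. Building on this, Schouten-Straatman and Hupkes
\cite{SH} obtained the corresponding dichotomies. Their main result says that the
states which continue to bounded solutions on the left and on the right together
span the annihilator of the adjoint kernel under the Hale inner product, and that
suitably normalized continuations decay at a uniform exponential rate.

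The proof in \cite{SH} adapts the scheme of \cite{MPVL}, to which it defers
several steps. Decay comes from two compactness arguments by contradiction, a
unique prolongation lemma and an iteration that separates short and long shifts.
The splitting is first found for a dense set of smooth states. It is then
extended by showing that the sum of the two subspaces is closed, which uses the
compactness of certain restriction operators. Our proof needs none of these steps.

\paragraph{Splittings on the full line}
Write the equation as $\Lambda x=0$. We cut a bounded continuous function at time
$\tau$ into pieces $x=x^-+x^+$, where $x^+$ vanishes to the left of $\tau$ and
$x^-$ is an explicit linear ramp to zero on the right. Set
\[
 h=-\Lambda x^+\ \text{ on }(-\infty,\tau),\qquad
 h=\Lambda x^-\ \text{ on }(\tau,\infty).
\]
No derivative of $x$ enters here. The function $h$ depends only on the state
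$x_\tau$ and decays exponentially away from $\tau$. We use it in two ways.
\begin{itemize}
\item If $x$ is a solution to the left of $\tau$, then $\Lambda x^-=h$ on the
whole line. A weighted estimate for $\Lambda$ passes the decay of $h$ on to $x$.
\item If $\Lambda z=h$, then $x^++z$ is a solution to the left of $\tau$ and
$x^--z$ is a solution to the right, and their sum is $x$. The solvability
condition for $z$ is exactly the vanishing of the Hale inner products.
\end{itemize}
This is carried out in \S\ref{sec:ex}, which proves the main result and also the
Fredholm properties that \cite{SH} takes as its starting point. In
\S\ref{sec:proj} we obtain the dependence on $\tau$ by viewing the solution spaces
as kernels of a norm-continuous family of operators.

\paragraph{Splittings on the half line}
In \S\ref{sec:half} we add finitely many rows and columns to $\Lambda$ to make it
invertible. The second item above then becomes a formula for the dichotomy
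projections, from which their continuity and uniform boundedness can be read off.

\paragraph{Origins of the ideas}
The theorems are those of \cite{SH}, under slightly weaker hypotheses, and the
individual tools are classical. Splitting a smooth state by solving an equation
with a truncated right-hand side goes back to \cite{MPVL}, and a decomposition
$x=x^-+x^+$ with overlapping supports is used for $C^1$ functions in
\cite[Lem.~3.15]{SH}. What we add is that a cut placed exactly at $\tau$ handles
all continuous states at once and also gives the decay. This is an analogue of the
Calder\'on projector for elliptic boundary problems \cite{Se}. The map
$x_\tau\mapsto h$ is a relative of the structural operator for delay equations
\cite{DM}; see \cite{Ni} for the Hale product as the boundary term in Green's
formula. The conjugation by weights is that of Combes and Thomas \cite{CT}, and
Lemma~\ref{lem:basic} is an estimate of the type used in \cite{MP,FS}. For
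well-posed delay equations, dichotomies are derived from solvability in weighted
spaces in \cite{CZ}. The use in \S\ref{sec:half} of sources supported outside the
half line comes from \cite{HVL}.

Our references to \cite{SH} follow its arXiv version of January 2020. We do not
revisit its index formulas for restriction operators, or its criteria for
verifying the condition (HKer) below.

\section{Main Results}\label{sec:mr}

We study the equation
\begin{equation}\label{eq:mfde}
 \dot x(t)=(Lx)(t):=\sum_{j\in\mathbb Z}A_j(t)x(t+r_j)
 +\int_\R\cK(\xi;t)x(t+\xi)\,d\xi ,\qquad x(t)\in\C^M .
\end{equation}
Fix $-\infty\le\rmin\le0\le\rmax\le\infty$ with $\rmin<\rmax$, such that
$D_X=[\rmin,\rmax]\cap\R$ contains every shift $r_j$ and the support of every
$\cK(\cdot;t)$. Fix also $\eta>0$ and write
$\nrm{V}_\eta=\int_\R e^{\eta|\xi|}|V(\xi)|\,d\xi$. The next three conditions are
implied by their namesakes in \cite{SH}, which also require differentiability.

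\begin{HA}
Each $A_j$ is continuous, and $\sum_j\nrm{A_j}_\infty e^{\eta|r_j|}<\infty$.
\end{HA}

\begin{HK}
The kernel $\cK$ is measurable, $t\mapsto\cK(\cdot;t)$ is continuous for
$\nrm{\cdot}_\eta$, and both $\nrm{\cK(\cdot;t)}_\eta$ and
$\nrm{\cK(\cdot;t-\cdot)}_\eta$ are bounded in $t$.
\end{HK}

\begin{HH}
There are $A_j^\pm$ and $\cK^\pm$ such that, as $t\to\pm\infty$,
\[
 A_j(t)\to A_j^\pm,\qquad
 \nrm{\cK(\cdot;t)-\cK^\pm}_\eta+\nrm{\cK(\cdot;t-\cdot)-\cK^\pm}_\eta\to0 .
\]
For every $\omega\in\R$, the matrices
$\Delta^\pm(i\omega)=i\omega I-\sum_jA_j^\pm e^{i\omega r_j}
-\int_\R\cK^\pm(\xi)e^{i\omega\xi}\,d\xi$ are invertible.
\end{HH}

Define $\Lambda,\Lambda^*:W^{1,\infty}(\R)\to L^\infty(\R)$ by
$\Lambda x=\dot x-Lx$ and $\Lambda^*y=-\dot y-L^*y$, where
\[
 (L^*y)(t)=\sum_jA_j(t-r_j)^\dagger y(t-r_j)
 +\int_\R\cK(\xi;t-\xi)^\dagger y(t-\xi)\,d\xi
\]
and $\dagger$ is the conjugate transpose. Put $\cB=\ker\Lambda$ and
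$\cB^*=\ker\Lambda^*$. The following facts are quoted in \cite{SH} from
\cite{FS}. We include a proof, since \cite{FS} is formulated in $L^2$.

\begin{proposition}[{cf. \cite[Thm.~2]{FS}, see \S\ref{sec:prelim}}]\label{prop:fred}
Suppose that (HA), (HK) and (HH) hold. Then $\cB$ and $\cB^*$ are finite
dimensional, their elements decay exponentially as $t\to\pm\infty$, and
\begin{equation}\label{eq:range}
 \Range(\Lambda)=\Big\{h\in L^\infty(\R):\int_\R y^\dagger h\,dt=0
 \text{ for all }y\in\cB^*\Big\}.
\end{equation}
\end{proposition}

\subsection{State spaces}

The state space is $X=C_b(D_X)$ with the supremum norm. Segments are written as
$x_\tau(\theta)=x(\tau+\theta)$ for $\theta\in D_X$, and
$y^\tau(\theta)=y(\tau+\theta)$ for $\theta\in-D_X$. We put
$B(\tau)=\{b_\tau:b\in\cB\}$ and $B^*(\tau)=\{y^\tau:y\in\cB^*\}$. The Hale inner
product of $\psi\in C_b(-D_X)$ and $\phi\in X$ is
\begin{equation}\label{eq:hale}
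\begin{split}
 \ip{\psi,\phi}_\tau=\psi(0)^\dagger\phi(0)
 &-\sum_j\int_0^{r_j}\psi(s-r_j)^\dagger A_j(\tau+s-r_j)\phi(s)\,ds\\
 &-\int_\R\int_0^r\psi(s-r)^\dagger\cK(r;\tau+s-r)\phi(s)\,ds\,dr .
\end{split}
\end{equation}
It defines the closed subspace
\[
 X^\perp(\tau)=\{\phi\in X:\ip{\psi,\phi}_\tau=0\text{ for all }\psi\in B^*(\tau)\},
\]
whose codimension $\beta(\tau)$ is at most $\dim B^*(\tau)$. The next condition is
needed only where it is mentioned.

\begin{HKer}
No non-zero element of $\cB\cup\cB^*$ vanishes identically on a half line.
\end{HKer}

\subsection{Exponential dichotomies on \texorpdfstring{$\R$}{R}}

Let $D_\tau^\ominus=(-\infty,\tau]+D_X$ and $D_\tau^\oplus=[\tau,\infty)+D_X$, and
consider the solution spaces
\begin{align*}
 \cP(\tau)&=\{x\in C_b(D_\tau^\ominus):x\text{ solves \eqref{eq:mfde} on }(-\infty,\tau]\},\\
 \cQ(\tau)&=\{x\in C_b(D_\tau^\oplus):x\text{ solves \eqref{eq:mfde} on }[\tau,\infty)\},\\
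 \wh\cP(\tau)&=\{x\in\cP(\tau):\textstyle\int_{D_\tau^\ominus}b^\dagger x\,dt=0
   \text{ for all }b\in\cB\},\\
 \wh\cQ(\tau)&=\{x\in\cQ(\tau):\textstyle\int_{D_\tau^\oplus}b^\dagger x\,dt=0
   \text{ for all }b\in\cB\}.
\end{align*}
Their images in $X$ under $x\mapsto x_\tau$ are denoted by $P(\tau)$, $Q(\tau)$,
$\wh P(\tau)$ and $\wh Q(\tau)$. Finally, $S(\tau)=P(\tau)+Q(\tau)$ and
$\wh S(\tau)=\wh P(\tau)+\wh Q(\tau)$. The following two theorems form the main
result.

\begin{theorem}[{\cite[Thm.~2.4]{SH}, see \S\ref{sec:decay}}]\label{thm:decay}
Suppose that (HA), (HK) and (HH) hold. There are constants $\tau_*,K,\alpha>0$
such that
\begin{align}
 |p(t)|+|\dot p(t)|&\le Ke^{\alpha(t-\tau)}\nrm{p_\tau}_\infty,&&t\le\tau,\label{eq:decp}\\
 |q(t)|+|\dot q(t)|&\le Ke^{-\alpha(t-\tau)}\nrm{q_\tau}_\infty,&&t\ge\tau,\label{eq:decq}
\end{align}
for $p\in\cP(\tau)$ with $\tau\le-\tau_*$ and for $q\in\cQ(\tau)$ with
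$\tau\ge\tau_*$. For $p\in\wh\cP(\tau)$ and $q\in\wh\cQ(\tau)$, these bounds hold
for all $\tau\in\R$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~2.5]{SH}, see \S\ref{sec:split}}]\label{thm:split}
Suppose that (HA), (HK) and (HH) hold, and let $\tau\in\R$. Then $P(\tau)$,
$Q(\tau)$, $S(\tau)$, $\wh P(\tau)$, $\wh Q(\tau)$ and $\wh S(\tau)$ are closed in
$X$, and
\begin{equation}\label{eq:sums}
\begin{aligned}
 P(\tau)&=\wh P(\tau)\oplus B(\tau),&\qquad Q(\tau)&=\wh Q(\tau)\oplus B(\tau),\\
 \wh S(\tau)&=\wh P(\tau)\oplus\wh Q(\tau),& S(\tau)&=\wh S(\tau)\oplus B(\tau).
\end{aligned}
\end{equation}
Moreover, $S(\tau)=X^\perp(\tau)$.
\end{theorem}

To describe the dependence on $\tau$, we use the one-sided gap
\[
 \gap(E,F)=\sup\{\dist(e,F):e\in E,\ \nrm e\le1\}
\]
between subspaces. A family $E(\tau)$ is \emph{upper semicontinuous} if
$\gap(E(\tau),E(\tau_0))\to0$ whenever $\tau\to\tau_0$. It is \emph{continuous} if
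in addition $\gap(E(\tau_0),E(\tau))\to0$.

For fixed $\tau_0$, write $X=\wh P(\tau_0)\oplus\wh Q(\tau_0)\oplus\Gamma$ with
$\dim\Gamma<\infty$, and let $\Pi_{\wh P}$ and $\Pi_{\wh Q}$ be the projections
onto the first two summands. The operators $\Lambda_{\pm\infty}$ with the limiting
coefficients $A_j^\pm,\cK^\pm$ are invertible by Lemma~\ref{lem:basic} below. For
these systems, Proposition~\ref{prop:fred} and Theorem~\ref{thm:split} therefore
give $X=P(\pm\infty)\oplus Q(\pm\infty)$. We denote the associated projections
onto $P(-\infty)$ and $Q(+\infty)$ by $\overleftarrow\Pi_P$ and
$\overrightarrow\Pi_Q$.

\begin{theorem}[{\cite[Thm.~2.6]{SH}, see \S\ref{sec:proj}}]\label{thm:cont}
Suppose that (HA), (HK) and (HH) hold.
\begin{enumerate}[label=(\roman*)]
\item The families $\wh P(\tau)$, $\wh Q(\tau)$ and $\wh S(\tau)$ are upper
semicontinuous. The integers $\dim B(\tau)$ and $\beta(\tau)$ are lower
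semicontinuous.
\item As $\tau\to\tau_0$, we have $\nrm{(I-\Pi_{\wh P})|_{\wh P(\tau)}}\to0$ and
$\nrm{(I-\Pi_{\wh Q})|_{\wh Q(\tau)}}\to0$. For $\tau$ near $\tau_0$, these
projections map $\wh P(\tau)$ and $\wh Q(\tau)$ isomorphically onto closed
subspaces of $\wh P(\tau_0)$ and $\wh Q(\tau_0)$.
\item As $\tau\to-\infty$, we have $\nrm{(I-\overleftarrow\Pi_P)|_{P(\tau)}}\to0$
and eventually $\overleftarrow\Pi_P(P(\tau))=P(-\infty)$. As $\tau\to+\infty$, we
have $\nrm{(I-\overrightarrow\Pi_Q)|_{Q(\tau)}}\to0$ and eventually
$\overrightarrow\Pi_Q(Q(\tau))=Q(+\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Cors.~2.3 and 2.7]{SH}, see \S\ref{sec:proj}}]\label{cor:ker}
If (HKer) also holds, then $\dim B(\tau)=\dim\cB$ and
$\beta(\tau)=\dim B^*(\tau)=\dim\cB^*$ for all $\tau$. Each of the families
$E=P,Q,\wh P,\wh Q$ is continuous, and any bounded projection onto $E(\tau_0)$
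maps $E(\tau)$ isomorphically onto $E(\tau_0)$ for $\tau$ near $\tau_0$.
\end{corollary}

\subsection{Exponential dichotomies on half-lines}

On $[0,\infty)$ the spaces $Q(\tau)$ have invariant complements. Only part of
(HKer) is needed for this.

\begin{theorem}[{\cite[Thm.~2.8]{SH}, see \S\ref{sec:half}}]\label{thm:half}
Suppose that (HA), (HK) and (HH) hold, and that no non-zero element of
$\cB\cup\cB^*$ vanishes identically on $(-\infty,0]$. For $\tau\ge0$ there are
closed subspaces $\cR(\tau)\subset C_b(D_\tau^\ominus)$, consisting of solutions
of \eqref{eq:mfde} on $[0,\tau]$, with the following properties. Here
$R(\tau)=\{v_\tau:v\in\cR(\tau)\}$.
\begin{enumerate}[label=(\roman*)]
\item We have $X=Q(\tau)\oplus R(\tau)$.
\item There are $K,\alpha>0$ such that
$|v(t)|\le Ke^{\alpha(t-\tau)}\nrm{v_\tau}_\infty$ for all $\tau\ge0$,
$v\in\cR(\tau)$ and $t\le\tau$.
\item If $v\in\cR(\tau)$ and $0\le t\le\tau$, then $v_t\in R(t)$. If
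$q\in\cQ(\tau)$ and $t\ge\tau$, then $q_t\in Q(t)$.
\item The projections $\Pi_{Q(\tau)}$ and $\Pi_{R(\tau)}$ defined by (i) are
norm-continuous and uniformly bounded for $\tau\ge0$.
\end{enumerate}
\end{theorem}

\section{The existence of exponential dichotomies}\label{sec:ex}

In this section we prove Proposition~\ref{prop:fred} and
Theorems~\ref{thm:decay} and~\ref{thm:split}. From now on (HA), (HK) and (HH) are
in force. The hypotheses are invariant under $t\mapsto-t$, which exchanges $\cP$
and $\cQ$, so we prove only one of each pair of mirror statements. The letter $C$
stands for constants that do not depend on $\tau$, on $\alpha$ or on the function
being estimated.

We write $(Lx)(t)=\int\mu_t(d\xi)\,x(t+\xi)$ with the matrix-valued measures
$\mu_t=\sum_jA_j(t)\delta_{r_j}+\cK(\xi;t)\,d\xi$. The assumptions and dominated
convergence show that $t\mapsto\mu_t$ is continuous in total variation norm and
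that
\begin{equation}\label{eq:mu}
 m:=\sup_t\int e^{\eta|\xi|}\,|\mu_t|(d\xi)<\infty,\qquad
 \lim_{t\to\pm\infty}\nrm{\mu_t-\mu_{\pm\infty}}=0,
\end{equation}
where $\mu_{\pm\infty}$ are the measures of the limiting systems. In particular,
bounded solutions are Lipschitz and $C^1$ on the interval where they solve the
equation. Functions given on a closed interval are extended to $\R$ by constants
when necessary.

Given $\tau\in\R$ and $x\in C_b(\R)$, we define the \emph{cut} $x=x^-+x^+$ by
\begin{equation}\label{eq:cut}
 x^-(t)=\begin{cases}x(t),&t\le\tau,\\
 \max\{0,1+\tau-t\}\,x(\tau),&t\ge\tau,\end{cases}
 \qquad x^+=x-x^-.
\end{equation}
Since $x^+$ vanishes on $(-\infty,\tau]$ and $x^-$ is Lipschitz on
$[\tau,\infty)$, the expression
\begin{equation}\label{eq:H}
 (H_\tau x_\tau)(t)=\begin{cases}-(\Lambda x^+)(t),&t<\tau,\\
 \phantom{-}(\Lambda x^-)(t),&t>\tau\end{cases}
\end{equation}
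makes sense for every $x\in C_b(\R)$. The two theorems rest on the following two
propositions.

\begin{proposition}\label{prop:H}
The right-hand side of \eqref{eq:H} depends only on $\phi=x_\tau$. For all
$\tau\in\R$, $\phi\in X$ and $y\in\cB^*$ we have
\begin{align}
 |(H_\tau\phi)(t)|&\le Ce^{-\eta|t-\tau|}\nrm\phi_\infty,\label{eq:Hloc}\\
 \int_\R y^\dagger H_\tau\phi\,dt&=-\ip{y^\tau,\phi}_\tau.\label{eq:Hhale}
\end{align}
\end{proposition}

We call a measurable matrix function $f$ with $M$ rows a \emph{normalization} if
$|f(t)|\le Ce^{-\kappa|t|}$ for some $\kappa>0$ and the map
$\ell_f(x)=\int_\R f^\dagger x\,dt$ is injective on $\cB$.

\begin{proposition}\label{prop:est}
Fix a normalization $f$. For all sufficiently small $\alpha>0$, all $\tau\in\R$
and all $x\in C_b(D_\tau^\ominus)$ that are Lipschitz on $(-\infty,\tau]$, we have
\begin{equation}\label{eq:est}
 \sup_{t\le\tau}e^{\alpha(\tau-t)}|x(t)|\le C\Big(\nrm{x_\tau}_\infty
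 +\operatorname*{ess\,sup}_{t\le\tau}e^{\alpha(\tau-t)}|\Lambda x(t)|
 +e^{\alpha\tau}\Big|\int_{-\infty}^\tau f^\dagger x\,dt\Big|\Big).
\end{equation}
\end{proposition}

\subsection{Preliminaries}\label{sec:prelim}

We begin with two estimates on the whole line. Their proofs use only
\eqref{eq:mu} and the invertibility of $\Delta^\pm(i\omega)$. They therefore apply
to $-\Lambda^*$ as well: its measures satisfy \eqref{eq:mu} by (HA), (HK) and
(HH), and its characteristic matrices are $-\Delta^\pm(i\omega)^\dagger$.

\begin{lemma}\label{lem:basic}
The operators $\Lambda_{\pm\infty}:W^{1,\infty}(\R)\to L^\infty(\R)$ are
invertible. There is $\tau_*>0$ such that
\begin{equation}\label{eq:basic}
 \nrm x_{W^{1,\infty}}\le C\Big(\nrm{\Lambda x}_\infty+\max_{|t|\le\tau_*}|x(t)|\Big),
 \qquad x\in W^{1,\infty}(\R).
\end{equation}
Consequently $\cB$ is finite dimensional and $\Range(\Lambda)$ is closed.
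\end{lemma}

\begin{proof}
The function $\Delta^\pm(i\omega)-i\omega I$ is bounded and has a bounded
derivative. Hence $\Delta^\pm(i\omega)^{-1}$ and its derivative are
$O((1+|\omega|)^{-1})$ and lie in $L^2$. The inverse Fourier transform $G^\pm$ of
$\Delta^\pm(i\omega)^{-1}$ thus satisfies $(1+|t|)G^\pm\in L^2$, so that
$G^\pm\in L^1$. Let $\nu^\pm$ be the reflection of $\mu_{\pm\infty}$, so that
$\Lambda_{\pm\infty}x=\dot x-\nu^\pm*x$. Comparing Fourier transforms gives
\[
 \dot G^\pm=\delta_0I+\nu^\pm*G^\pm=\delta_0I+G^\pm*\nu^\pm .
\]
This shows that convolution with $G^\pm$ is a two-sided inverse of
$\Lambda_{\pm\infty}$.

For $x\in W^{1,\infty}(\R)$ we now have
$x=G^\pm*\big(\Lambda x+(\Lambda_{\pm\infty}-\Lambda)x\big)$, and therefore
\[
 |x(t)|\le C\nrm{\Lambda x}_\infty
 +\nrm x_\infty\int_\R|G^\pm(s)|\,\nrm{\mu_{t-s}-\mu_{\pm\infty}}\,ds .
\]
The integral tends to zero as $t\to\pm\infty$ by dominated convergence. Choose
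$\tau_*$ so that it is at most $\frac12$ for $\pm t\ge\tau_*$. Together with
$\nrm{\dot x}_\infty\le\nrm{\Lambda x}_\infty+m\nrm x_\infty$, this gives
\eqref{eq:basic}.

Finally, a bounded operator $T$ between Banach spaces has finite dimensional
kernel and closed range if $\nrm x\le C(\nrm{Tx}+\nrm{Jx})$ for some compact $J$.
This is the standard closed range lemma; see \cite[\S2]{FS}. It applies here
because the restriction $W^{1,\infty}(\R)\to C([-\tau_*,\tau_*])$ is compact.
\end{proof}

\begin{lemma}\label{lem:weight}
Fix a normalization $f$. For all sufficiently small $\alpha>0$, all
$\alpha$-Lipschitz functions $w:\R\to\R$ and all $x\in W^{1,\infty}(\R)$, we have
\begin{equation}\label{eq:weight}
 \nrm{e^wx}_\infty\le C\big(\nrm{e^w\Lambda x}_\infty+e^{w(0)}|\ell_f(x)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda$ has closed range, any $u\in W^{1,\infty}(\R)$ lies within distance
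$C\nrm{\Lambda u}_\infty$ of $\cB$. On the finite dimensional space $\cB$, the map
$\ell_f$ is bounded below. Hence
\begin{equation}\label{eq:unweighted}
 \nrm u_\infty\le C_0\big(\nrm{\Lambda u}_\infty+|\ell_f(u)|\big).
\end{equation}
Choose $0<\gamma\le\eta$ with $\int e^{\gamma|t|}|f|\,dt<\infty$. For
$\alpha\le\gamma$, convexity gives
\[
 |e^{w(t)-w(s)}-1|\le e^{\alpha|t-s|}-1\le\tfrac\alpha\gamma\,e^{\gamma|t-s|}.
\]
Suppose first that $w$ is bounded above. Then $u=e^wx$ belongs to
$W^{1,\infty}(\R)$, and
\begin{align*}
 (\Lambda u-e^w\Lambda x)(t)&=\dot w(t)u(t)
   +\int\mu_t(d\xi)\,\big(e^{w(t)-w(t+\xi)}-1\big)u(t+\xi),\\
 \ell_f(u)-e^{w(0)}\ell_f(x)&=\int_\R\big(1-e^{w(0)-w(t)}\big)f(t)^\dagger u(t)\,dt .
\end{align*}
Both right-hand sides are bounded by $C_1\alpha\nrm u_\infty$, with $C_1$
independent of $w$ and $\alpha$. If $4C_0C_1\alpha\le1$, they can be absorbed into
the left-hand side of \eqref{eq:unweighted}. This gives \eqref{eq:weight} with
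$C=2C_0$. For general $w$, apply this to $\min\{w,N\}$ and let $N\to\infty$.
\end{proof}

Let $\bb$ and $\bd$ be matrix functions whose columns are bases of $\cB$ and
$\cB^*$. If a kernel is trivial, the terms involving its matrix are simply absent
below.

\begin{proof}[Proof of Proposition~\ref{prop:fred}]
By \eqref{eq:basic}, no non-zero element of $\cB$ vanishes identically on
$[-\tau_*,\tau_*]$. Hence $\one_{[-\tau_*,\tau_*]}\bb$ is a normalization, and
\eqref{eq:weight} with $w(t)=\alpha|t|$ shows that the elements of $\cB$ decay
exponentially. The same argument applies to $\cB^*$.

By Fubini's theorem, $L^*$ is bounded on $L^1(\R)$ and
\begin{equation}\label{eq:dual}
 \int_\R y^\dagger Lx\,dt=\int_\R(L^*y)^\dagger x\,dt,\qquad y\in L^1(\R),\ x\in L^\infty(\R).
\end{equation}
Thus $A=-\frac d{dt}-L^*$, with domain $W^{1,1}(\R)$, is closed and densely
defined in $L^1(\R)$. Its adjoint is $\Lambda$, with domain $W^{1,\infty}(\R)$.
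The closed range theorem \cite[Thm.~2.19]{Br} states, for any such $A$, that
$\Range(A^*)=(\ker A)^\perp$ as soon as $\Range(A^*)$ is closed. It remains to
note that $\ker A=\cB^*$. Indeed, for solutions of $\dot y=-L^*y$, one inclusion
follows from $W^{1,1}\subset L^\infty$ and the other from the decay just proved.
\end{proof}

\subsection{The Hale inner product and the cut}

The only property of the Hale inner product that we need is Green's formula on a
half line. It requires no smoothness on the other half line.

\begin{lemma}\label{lem:green}
Let $y\in\cB^*$ and $x\in C_b(\R)$. Then
\begin{equation}\label{eq:green}
 \ip{y^\tau,x_\tau}_\tau=\int_{-\infty}^\tau y^\dagger\Lambda x\,dt
 \qquad\text{or}\qquad
 \ip{y^\tau,x_\tau}_\tau=-\int_\tau^\infty y^\dagger\Lambda x\,dt,
\end{equation}
if $x$ is Lipschitz on $(-\infty,\tau]$ or on $[\tau,\infty)$, respectively.
\end{lemma}

\begin{proof}
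Let $\chi=\one_{(-\infty,\tau]}$. Substitute $t=\tau+s-r$ in \eqref{eq:hale}, with
$r=r_j$ in the sum. The oriented integral over $t$ from $\tau-r$ to $\tau$ is the
integral over $\R$ against $\chi(t)-\chi(t+r)$. Hence
\[
 \ip{y^\tau,x_\tau}_\tau
 =y(\tau)^\dagger x(\tau)-\int_\R y^\dagger\big(\chi Lx-L(\chi x)\big)\,dt
 =y(\tau)^\dagger x(\tau)-\int_{-\infty}^\tau\big(y^\dagger Lx+\dot y^\dagger x\big)\,dt,
\]
where we used \eqref{eq:dual} and $L^*y=-\dot y$. Integration by parts gives the
first formula. The second follows in the same way, because replacing $\chi$ by
$1-\chi$ changes the sign of $\chi Lx-L(\chi x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
For $t<\tau$, the expression $-\Lambda x^+(t)=Lx^+(t)$ involves only the values
$x^+(t+\xi)$ with $\tau<t+\xi\le\tau+\rmax$. These are determined by $\phi$ and
bounded by $2\nrm\phi_\infty$. By \eqref{eq:mu}, the set $\{\xi>\tau-t\}$ has
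$|\mu_t|$-measure at most $me^{-\eta(\tau-t)}$.

For $t>\tau$, the expression $Lx^-(t)$ involves only the values $x^-(t+\xi)$ with
$\tau+\rmin\le t+\xi<\tau+1$. These are determined by $\phi$ and bounded by
$\nrm\phi_\infty$. The set $\{\xi<\tau+1-t\}$ has $|\mu_t|$-measure at most
$me^{-\eta(t-\tau-1)}$, and $\dot x^-(t)=-\phi(0)\one_{(\tau,\tau+1)}(t)$. This
proves the first claim and \eqref{eq:Hloc}. Finally, Lemma~\ref{lem:green} gives
\[
 \int_\R y^\dagger H_\tau\phi\,dt
 =-\int_{-\infty}^\tau y^\dagger\Lambda x^+\,dt+\int_\tau^\infty y^\dagger\Lambda x^-\,dt
 =-\ip{y^\tau,(x^+)_\tau+(x^-)_\tau}_\tau ,
\]
which is \eqref{eq:Hhale}.
\end{proof}

\subsection{Exponential decay}\label{sec:decay}

We now apply the weighted estimate to the left piece of the cut.

\begin{proof}[Proof of Proposition~\ref{prop:est}]
The function $x^-$ belongs to $W^{1,\infty}(\R)$, and \eqref{eq:H} gives
\[
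 \Lambda x^-=\one_{(-\infty,\tau)}\Lambda x+H_\tau x_\tau .
\]
Apply Lemma~\ref{lem:weight} to $x^-$ with $w(t)=\alpha(\tau-t)$. For
$\alpha\le\eta$, \eqref{eq:Hloc} gives
$\nrm{e^wH_\tau x_\tau}_\infty\le C\nrm{x_\tau}_\infty$. Moreover, $\ell_f(x^-)$
differs from $\int_{-\infty}^\tau f^\dagger x\,dt$ by at most
$\nrm{x_\tau}_\infty\int_\tau^\infty|f|\,dt$. For small $\alpha$ and every
$\tau\in\R$ we have
\begin{equation}\label{eq:tail}
 e^{\alpha\tau}\int_\tau^\infty|f(t)|\,dt\le\int_\R e^{\alpha t}|f(t)|\,dt\le C .
\end{equation}
Since $e^{w(0)}=e^{\alpha\tau}$, this proves \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $p\in\cP(\tau)$, so that the middle term in \eqref{eq:est} vanishes. We treat
the last term by a suitable choice of $f$.

Suppose first that $\tau\le\tau_1$, where $\tau_1$ is fixed and has the property
\begin{equation}\label{eq:tauone}
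 \text{no non-zero element of $\cB$ vanishes identically on $[\tau_1,\infty)$.}
\end{equation}
By \eqref{eq:basic}, we may take $\tau_1=-\tau_*$. Then
$f=\one_{[\tau_1,\infty)}\bb$ is a normalization, and the last term is zero.

Suppose next that $p\in\wh\cP(\tau)$, with $\tau$ arbitrary, and take $f=\bb$.
Then $\int_{-\infty}^\tau\bb^\dagger p\,dt=-\int_\tau^{\tau+\rmax}\bb^\dagger p\,dt$.
By \eqref{eq:tail}, the last term is at most $C\nrm{p_\tau}_\infty$.

In both cases $|p(t)|\le Ce^{\alpha(t-\tau)}\nrm{p_\tau}_\infty$ for $t\le\tau$,
and this holds trivially on the rest of $D_\tau^\ominus$. Inserting this bound in
$\dot p=Lp$ and using \eqref{eq:mu} gives
$|\dot p(t)|\le Cme^{\alpha(t-\tau)}\nrm{p_\tau}_\infty$ for $t\le\tau$. This
proves \eqref{eq:decp}, and \eqref{eq:decq} is its mirror image.
\end{proof}

\subsection{Exponential splitting of the state space \texorpdfstring{$X$}{X}}\label{sec:split}

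\begin{proof}[Proof of Theorem~\ref{thm:split}]
\emph{The identity $S(\tau)=X^\perp(\tau)$.} Lemma~\ref{lem:green} shows that
$P(\tau)$ and $Q(\tau)$ lie in $X^\perp(\tau)$. Conversely, let
$\phi\in X^\perp(\tau)$ and choose $x\in C_b(\R)$ with $x_\tau=\phi$. By
\eqref{eq:Hhale} and \eqref{eq:range}, there is $z\in W^{1,\infty}(\R)$ with
$\Lambda z=H_\tau\phi$. Put
\begin{equation}\label{eq:pq}
 p=x^++z,\qquad q=x^--z .
\end{equation}
By \eqref{eq:H}, we have $\Lambda p=0$ on $(-\infty,\tau)$ and $\Lambda q=0$ on
$(\tau,\infty)$. Hence $\phi=p_\tau+q_\tau\in S(\tau)$.

\emph{The direct sums.} Orthogonal projection onto the finite dimensional space
$\cB|_{D_\tau^\ominus}$ shows that $\cP(\tau)=\wh\cP(\tau)+\cB|_{D_\tau^\ominus}$.
Hence $P(\tau)=\wh P(\tau)+B(\tau)$, and likewise $Q(\tau)=\wh Q(\tau)+B(\tau)$.
Suppose that $p_\tau+q_\tau+b_\tau=0$ with $p\in\wh\cP(\tau)$, $q\in\wh\cQ(\tau)$
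and $b\in\cB$. Then $p$ and $-q-b$ agree on their common domain $\tau+D_X$, so
together they define an element of $\cB$. This element equals $p$ on
$D_\tau^\ominus$ and is orthogonal to $p$ there, so $p=0$. In the same way $q=0$,
and then $b_\tau=0$. This proves \eqref{eq:sums}.

\emph{Closedness.} The space $\wh\cP(\tau)$ is closed in $C_b(D_\tau^\ominus)$,
since uniform limits of solutions are solutions and $\cB\subset L^1$. By
Theorem~\ref{thm:decay}, the map $p\mapsto p_\tau$ is bounded below on it. Thus
$\wh P(\tau)$ is closed, and so is $\wh Q(\tau)$. As $S(\tau)=X^\perp(\tau)$ is
closed, addition is a bounded bijection of Banach spaces
\[
 \wh P(\tau)\times\wh Q(\tau)\times B(\tau)\to S(\tau),
\]
and hence an isomorphism. Therefore the partial sums $P(\tau)$, $Q(\tau)$ and
$\wh S(\tau)$ are closed.
\end{proof}

\section{Continuity properties of the projections}\label{sec:proj}

Here we prove Theorem~\ref{thm:cont} and Corollary~\ref{cor:ker} by translating
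$\tau$ to the origin. Let $\Lambda_\tau$ be the operator with the measures
$t\mapsto\mu_{\tau+t}$, and put $\widetilde H_\tau\phi=(H_\tau\phi)(\tau+\cdot)$.
Thus $\widetilde H_\tau$ is the operator $H_0$ that belongs to $\Lambda_\tau$. The
map $t\mapsto\mu_t$ is continuous and has limits at $\pm\infty$, so it is
uniformly continuous. Consequently
\begin{equation}\label{eq:normcont}
 \Lambda_\tau:W^{1,\infty}(\R)\to L^\infty(\R)\quad\text{and}\quad
 \widetilde H_\tau:X\to L^\infty(\R)\quad\text{are norm-continuous in $\tau$.}
\end{equation}
We need two elementary facts about gaps.

\begin{lemma}\label{lem:gap}
\begin{enumerate}[label=(\alph*)]
\item Let $T_\tau\to T$ in norm, as operators between two Banach spaces. If $T$
has closed range, then $\gap(\ker T_\tau,\ker T)\to0$. If $T$ is onto, then also
$\gap(\ker T,\ker T_\tau)\to0$.
\item Let $\Pi$ be a bounded projection onto $F$, and let $E_\tau$ be closed
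subspaces with $\gap(E_\tau,F)\to0$. Then $\nrm{(I-\Pi)|_{E_\tau}}\to0$, and
eventually $\Pi$ maps $E_\tau$ isomorphically onto a closed subspace of $F$. If
also $\gap(F,E_\tau)\to0$, then eventually $\Pi E_\tau=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the open mapping theorem, there is $c$ such that every $h\in\Range(T)$ has
a preimage of norm at most $c\nrm h$. For $x\in\ker T_\tau$ this gives
$\dist(x,\ker T)\le c\nrm{Tx}\le c\nrm{T-T_\tau}\nrm x$. If $T$ is onto and
$2c\nrm{T-T_\tau}\le1$, successive approximation gives every $h$ a preimage under
$T_\tau$ of norm at most $2c\nrm h$. The roles of $T$ and $T_\tau$ can then be
exchanged.

(b) We have $\nrm{(I-\Pi)|_{E_\tau}}\le\nrm{I-\Pi}\gap(E_\tau,F)$. Once this is
below $1$, the map $\Pi|_{E_\tau}$ is bounded below. Moreover,
$\gap(F,\Pi E_\tau)\le\nrm\Pi\gap(F,E_\tau)$. Once this is below $1$, Riesz's
lemma shows that the closed subspace $\Pi E_\tau$ is all of $F$.
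\end{proof}

Let $\mathcal E$ be the Banach space of all $x\in C_b(D_0^\ominus)$ that are
Lipschitz on $(-\infty,0]$, with norm
$\nrm x_\infty+\nrm{\dot x}_{L^\infty(-\infty,0)}$. On $\mathcal E$ we define
\[
 T_\tau x=(\Lambda_\tau x)|_{(-\infty,0)}\in L^\infty(-\infty,0),\qquad
 \wh T_\tau x=\Big(T_\tau x,\ \int_{D_0^\ominus}\bb(\tau+t)^\dagger x(t)\,dt\Big).
\]
Both families are norm-continuous in $\tau$, because $\mu_t$ is uniformly
continuous and translation is continuous in $L^1$. By \eqref{eq:mu}, we also have
$T_\tau\to T_{-\infty}$ in norm as $\tau\to-\infty$.

The kernels of $T_\tau$ and $\wh T_\tau$ are the translates of $\cP(\tau)$ and
$\wh\cP(\tau)$. The segment map $x\mapsto x_0$ sends them onto $P(\tau)$ and
$\wh P(\tau)$. It is bounded on $\mathcal E$, and by \S\ref{sec:decay} it is
uniformly bounded below on these kernels: always for $\wh T_\tau$, and when
$-\infty\le\tau\le\tau_1$ for $T_\tau$, with $\tau_1$ as in \eqref{eq:tauone}.
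Hence
\begin{align}
 \gap\big(\wh P(\tau),\wh P(\sigma)\big)&\le C\gap(\ker\wh T_\tau,\ker\wh T_\sigma),
   &&\tau,\sigma\in\R,\label{eq:gaphat}\\
 \gap\big(P(\tau),P(\sigma)\big)&\le C\gap(\ker T_\tau,\ker T_\sigma),
   &&\tau,\sigma\in[-\infty,\tau_1].\label{eq:gapP}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By \eqref{eq:range}, the range of $T_{\tau_0}$ has finite codimension. The same is
then true for $\wh T_{\tau_0}$, whose range is therefore closed.
Lemma~\ref{lem:gap}(a) and \eqref{eq:gaphat} show that $\wh P(\tau)$ is upper
semicontinuous. By symmetry so is $\wh Q(\tau)$, and Lemma~\ref{lem:gap}(b) gives
(ii). The operator $T_{-\infty}$ is onto by Lemma~\ref{lem:basic}, so
Lemma~\ref{lem:gap} and \eqref{eq:gapP} give (iii).

To treat $\wh S(\tau)$, let $\phi\in\wh P(\tau)$ and $\psi\in\wh Q(\tau)$. There
are $\phi'\in\wh P(\tau_0)$ and $\psi'\in\wh Q(\tau_0)$ with
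\[
 \nrm{\phi-\phi'}+\nrm{\psi-\psi'}\le\varepsilon(\tau)\big(\nrm\phi+\nrm\psi\big),
\]
where $\varepsilon(\tau)\to0$ as $\tau\to\tau_0$. Theorem~\ref{thm:split} gives
$\nrm{\phi'}+\nrm{\psi'}\le c\nrm{\phi'+\psi'}$ with $c=c(\tau_0)$. For $\tau$
near $\tau_0$ it follows that $\nrm\phi+\nrm\psi\le2c\nrm{\phi+\psi}$, and so
$\gap(\wh S(\tau),\wh S(\tau_0))\le2c\,\varepsilon(\tau)$.

Finally, $\dim B(\tau)$ is the rank of the map $b\mapsto b_\tau$ on $\cB$. By
\eqref{eq:Hhale}, $\beta(\tau)$ is the rank of
$\phi\mapsto\int_\R\bd(\tau+t)^\dagger(\widetilde H_\tau\phi)(t)\,dt$. Both maps
are norm-continuous in $\tau$, because elements of $\cB$ are Lipschitz and by
\eqref{eq:normcont}. Their ranks are therefore lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ker}]
Under (HKer), every $\tau_1$ satisfies \eqref{eq:tauone}, and the Gram matrices of
$\bb$ and $\bd$ on every half line are invertible. Any
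$h\in L^\infty(-\infty,\tau)$ can thus be extended, by an element of $\cB^*$ on
$(\tau,\infty)$, to a function orthogonal to $\cB^*$. By \eqref{eq:range},
$T_\tau$ is onto. Adding elements of $\cB$ to a preimage shows that $\wh T_\tau$
is onto as well. The continuity statements now follow from Lemma~\ref{lem:gap},
\eqref{eq:gaphat} and \eqref{eq:gapP}.

If $b\in\cB$ and $b_\tau=0$, then \eqref{eq:decp}, with $\tau_1=\tau$, shows that
$b$ vanishes on $(-\infty,\tau]$. Hence $b=0$, and $\dim B(\tau)=\dim\cB$. If
$0\ne y\in\cB^*$, choose $x$ with $\Lambda x=y$ on $(-\infty,\tau)$. Then
$\ip{y^\tau,x_\tau}_\tau=\int_{-\infty}^\tau|y|^2\,dt>0$ by \eqref{eq:green}. Thus
$\beta(\tau)=\dim\cB^*$, and $\dim B^*(\tau)$ lies between these two numbers.
\end{proof}

\section{Exponential dichotomies on half-lines}\label{sec:half}

We now assume the hypotheses of Theorem~\ref{thm:half}. The plan is to remove the
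kernel and cokernel of $\Lambda$ by a modification supported in $(-\infty,0]$, and
then to reuse \eqref{eq:pq}.

Let $\zeta(t)=\max\{0,\min\{1,-t\}\}$, which is positive exactly for $t<0$, and
put $f=\zeta\bb$ and $g=\zeta\bd$. By hypothesis, the Gram matrices
$\int_\R f^\dagger\bb\,dt$ and $Z=\int_\R\bd^\dagger g\,dt$ are invertible. In
particular, $f$ is a normalization. Consider the bordered operator
\[
 \mathcal L:W^{1,\infty}(\R)\times\C^{\dim\cB^*}\to L^\infty(\R)\times\C^{\dim\cB},
 \qquad \mathcal L(z,c)=\big(\Lambda z-gc,\ \ell_f(z)\big).
\]
It is an isomorphism. Indeed, by \eqref{eq:range} the equation $\Lambda z=h+gc$ is
solvable for exactly one $c$. Its solution $z$ is unique up to $\cB$, on which
$\ell_f$ is bijective.

For $\tau\ge0$, we define $\cR(\tau)$ as the space of all
$v\in C_b(D_\tau^\ominus)$ that are Lipschitz on $(-\infty,\tau]$ and satisfy
\begin{equation}\label{eq:R}
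 \ell_f(v)=0,\qquad \Lambda v=gc\ \text{ on }(-\infty,\tau]\ \text{ for some }c\in\C^{\dim\cB^*}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Since $g$ vanishes on $[0,\infty)$, every $v\in\cR(\tau)$ solves \eqref{eq:mfde}
on $[0,\tau]$. Since $f$ also vanishes there, the conditions \eqref{eq:R} persist
when $\tau$ is lowered to $t\in[0,\tau]$. This gives (iii), the statement for
$\cQ(\tau)$ being immediate.

For $v$ as in \eqref{eq:R}, the identities \eqref{eq:green} and \eqref{eq:Hhale}
give $Zc=-\int_\R\bd^\dagger H_\tau v_\tau\,dt$. For $\alpha\le\eta$ we have
$e^{-\eta|t-\tau|}\le e^{\alpha|t|}e^{-\alpha\tau}$. For small $\alpha$,
\eqref{eq:Hloc} and the decay of $\bd$ therefore yield
\[
 |c|\le Ce^{-\alpha\tau}\nrm{v_\tau}_\infty .
\]
Thus $c$ depends continuously on $v$, so \eqref{eq:R} is preserved under uniform
limits and $\cR(\tau)$ is closed. Moreover, the middle term of \eqref{eq:est} is
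at most $e^{\alpha\tau}|c|\sup_te^{-\alpha t}|g(t)|\le C\nrm{v_\tau}_\infty$, and
the last term is zero. This proves (ii).

To prove (i), let $\phi=x_\tau\in X$ with $x\in C_b(\R)$, and put
\[
 (z,c)=\mathcal L^{-1}(H_\tau\phi,0),\qquad v=x^++z,\qquad q=x^--z .
\]
By \eqref{eq:H}, we have $\Lambda v=gc$ on $(-\infty,\tau)$ and $\Lambda q=-gc=0$
on $(\tau,\infty)$. Also $\ell_f(v)=\ell_f(z)=0$, because $x^+$ vanishes on
$(-\infty,0]$. Hence $\phi=q_\tau+v_\tau\in Q(\tau)+R(\tau)$. If any
$v\in\cR(\tau)$ and $q\in\cQ(\tau)$ have the same segment at $\tau$, then together
they define $u\in W^{1,\infty}(\R)$ with $\mathcal L(u,c)=0$, where $c$ is as in
\eqref{eq:R}. So $u=0$, and the sum is direct.

We have obtained the formula
\begin{equation}\label{eq:proj}
 \Pi_{R(\tau)}\phi=(x^+)_\tau+z_\tau .
\end{equation}
The first term is a bounded linear function of $\phi$ that does not depend on
$\tau$. The second has norm at most $C\nrm\phi_\infty$ by \eqref{eq:Hloc}. This
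gives the uniform bound in (iv). Finally,
\[
 \big(z(\tau+\cdot),c\big)=\mathcal L_\tau^{-1}(\widetilde H_\tau\phi,0),
\]
where the invertible operator $\mathcal L_\tau$ is formed from $\Lambda_\tau$,
$f(\tau+\cdot)$ and $g(\tau+\cdot)$. It is norm-continuous in $\tau$ by
\eqref{eq:normcont}, since $f\in L^1$ and $g$ is Lipschitz. Inversion is
norm-continuous, so $\Pi_{R(\tau)}$ and $\Pi_{Q(\tau)}=I-\Pi_{R(\tau)}$ are
norm-continuous as well.
\end{proof}

\end{document}
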